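\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm b}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\modz}{\operatorname{mod}^{\Z}}
\newcommand{\cmz}{\operatorname{CM}^{\Z}}
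\newcommand{\lcmz}{\underline{\operatorname{CM}}^{\Z}}
\newcommand{\lhom}{\underline{\operatorname{Hom}}^{\Z}}
\newcommand{\lend}{\underline{\operatorname{End}}^{\Z}}

\begin{document}
\title{Tilting for quotient singularities by change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iyama and Takahashi that Koszul syzygies provide a tilting object in the stable category of graded Cohen-Macaulay modules over a Gorenstein isolated quotient singularity. The Hom-tensor adjunction moves the necessary Ext groups to the polynomial ring, where they can be read off from the Koszul complex. The same computation gives their silting object and the endomorphism algebra of the tilting object.
\end{abstract}
\maketitle
\tableofcontents

This paper concerns the existence of tilting objects for a quotient singularity $R=S^G$, where $S$ is a polynomial ring and $G\subset\mathrm{SL}_d(k)$ is finite. A tilting object identifies the stable category of graded Cohen-Macaulay $R$-modules with the derived category of a finite dimensional algebra. When the singularity is isolated, Iyama and Takahashi \cite{IT} constructed one from the syzygies of $k$ over $S$. Their proof passes through graded Auslander-Reiten duality, Auslander's theorem $\End_R(S)\simeq S*G$, cluster tilting and higher almost split sequences.

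Later proofs use noncommutative projective geometry, and cover noncommutative rings as well. Mori and Ueyama \cite{MU} transport a tilting object of Yamaura \cite{Y} through the BGG correspondence and an equivalence between the categories of tails of $S*G$ and $R$. They then apply Orlov's embedding \cite{O} of the stable category into the derived category of tails. Thibault \cite{T} combines Orlov's embedding with mutations of exceptional collections. See \cite{Am,U} for related uses of Orlov's theorem, and \cite{I} for a survey.

We prove the theorem of Iyama and Takahashi without any of these tools. The point is that, for suitable graded $S$-modules $X$ and $Y$,
\[\Ext^n_R(X,Y)_0\simeq\bigoplus_{g\in G}\Ext^n_S(X,Y)_0\quad\text{for all }n\]
(Theorem \ref{change}). Indeed, $S\otimes_R^{\mathbf L}X$ differs from a sum of copies of $X$ only by modules of finite length, and $Y$ does not detect these for reasons of degree. This disposes of the positive self-extensions. The negative ones vanish by comparing degrees, and generation comes from Hilbert's syzygy theorem. Apart from textbook homological algebra, we quote only Buchweitz's equivalence (Theorem \ref{buchweitz}) and the standard facts on $R$ listed in Section \ref{results}.

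Several ingredients are borrowed. The objects, and the use of the Koszul complex to generate the shifts of $S$, are from \cite{IT}. The closest earlier proof is that of \cite{MU}, which also obtains the vanishing from the regular ring; Theorem \ref{change} takes the place of the passage through tails. Lemma \ref{galois} is the classical argument for Galois extensions of rings \cite{CHR}, and Proposition \ref{koszul} is a module version of Beilinson's computation \cite{Be}. The degree conditions in Lemma \ref{negative} are those behind Orlov's embedding (cf.\ \cite{I,Y}). The splitting argument in Lemma \ref{generation} goes back to Herzog \cite{He}.

\medskip\noindent
{\bf Conventions }
For a graded ring $A$, we write $\modz(A)$ for the category of finitely generated graded modules and $\Hom^{\Z}_A$ for its morphisms, which have degree zero. The shift is $X(i)_j=X_{i+j}$. The groups $\Hom_A$ and $\Ext_A^n$ are graded, and a subscript indicates a homogeneous component. We write $\add X$ for the category of direct summands of finite sums of copies of $X$; degree shifts are not included. Maps are composed from right to left.

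\section{Our results}

\subsection{Preliminaries}

\begin{definition}
Let $X$ be an object of a triangulated category $\TT$, and let $\thick(X)$ be the smallest triangulated subcategory which contains $X$ and is closed under direct summands. Suppose that $\thick(X)=\TT$. Then $X$ is \emph{silting} if $\Hom_{\TT}(X,X[n])=0$ for all $n>0$, and \emph{tilting} if this holds for all $n\ne0$.
\end{definition}

Let $R$ be a positively graded commutative Gorenstein algebra with $R_0=k$ a field. A module $X\in\modz(R)$ is \emph{Cohen-Macaulay} if $\Ext^n_R(X,R)=0$ for all $n>0$. These modules form a Frobenius category $\cmz(R)$, on which $(-)^*=\Hom_R(-,R)$ is an exact duality. In the stable category $\lcmz(R)$ the suspension is the cosyzygy, and
\[\lhom_R(X,Y[n])=\Ext^n_R(X,Y)_0\quad(n>0).\]
For the following result see \cite[(4.4.1)]{Bu}, and \cite[\S2.3]{I} for the graded formulation.

\begin{theorem}[Buchweitz]\label{buchweitz}
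The natural functor $\lcmz(R)\to\Db(\modz R)/\Kb(\proj^{\Z}R)$ is a triangle equivalence. Hence the canonical functor $\cmz(R)\to\lcmz(R)$ extends to a triangle functor $\pi:\Db(\modz R)\to\lcmz(R)$.
\end{theorem}

\subsection{Our results}\label{results}

From now on $k$ is any field of characteristic zero, $S=k[x_1,\dots,x_d]$ has the standard grading, and $V=S_1$. We fix a finite subgroup $G$ of $\mathrm{SL}_d(k)=\mathrm{SL}(V)$ such that $R=S^G$ is an isolated singularity. If $d\le1$, then $R=S$ and the stable category is zero, so we take $d\ge2$.

The ring $R$ is Gorenstein of dimension $d$ \cite{W}, and $S$ is a finitely generated Cohen-Macaulay $R$-module. As in \cite{IT}, we use the hypothesis on the singularity in the equivalent form that $G$ acts freely on $V\setminus\{0\}$ \cite[(8.2)]{IY}, that is,
\begin{equation}\label{free}
1-g:V\to V\ \text{ is bijective for every }g\in G\setminus\{1\}.
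\end{equation}

Let $\Omega_S^pk$ be the $p$-th syzygy in the minimal graded free resolution of $k$ over $S$. For $X\in\modz(R)$, let $[X]_{\mathrm{CM}}$ be its maximal Cohen-Macaulay direct summand. The main theorem is the following.

\begin{theorem}[{\cite[(1.7)]{IT}}]\label{tilting}
The module $U=\bigoplus_{p=1}^d[\Omega^p_Sk(p)]_{\mathrm{CM}}$ is a tilting object in $\lcmz(R)$, and there is a triangle equivalence $\lcmz(R)\simeq\Kb(\proj\lend_R(U))$.
\end{theorem}

Two companion results need only a few more lines.

\begin{theorem}[{\cite[(1.6)]{IT}}]\label{silting}
The module $T=\bigoplus_{p=0}^{d-1}S(p)$ is a silting object in $\lcmz(R)$, and $\lhom_R(T,T[n])=0$ for all $n<2-d$.
\end{theorem}

Put $e=\frac1{\#G}\sum_{g\in G}g$ and $e'=1-e$. Let $E=\bigoplus_iE_i$ be the exterior algebra on $E_1=\Hom_k(V,k)$, with $E_i=0$ for $i<0$. Let $E^{(d)}$ be the algebra of $d\times d$ matrices with $(q,p)$-entry in $E_{p-q}$. The rule $\xi^g=\xi\circ g$ for $\xi\in E_1$ gives a right action of $G$ on $E^{(d)}$. The skew group algebra $G*E^{(d)}$ is $kG\otimes_kE^{(d)}$ with the product $(g\otimes a)(h\otimes b)=gh\otimes a^hb$.

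\begin{theorem}[{\cite[(1.9)]{IT}}]\label{end}
The algebra $\Lambda=\lend_R(U)$ is isomorphic to $e'(G*E^{(d)})e'$ and has finite global dimension. Thus $\lcmz(R)\simeq\Db(\operatorname{mod}\Lambda)$.
\end{theorem}

\section{Change of rings}

We call $X\in\modz(S)$ \emph{equivariant} if $G$ acts on it, preserving degrees, with $g(sy)=g(s)g(y)$ for $s\in S$ and $y\in X$. Each $g$ is then $R$-linear, so $X=eX\oplus e'X$ in $\modz(R)$. We write $\D$ for the right bounded derived category of $\modz(S)$. This section proves the following comparison.

\begin{theorem}\label{change}
Let $X,Y\in\modz(S)$. Assume that $X$ is equivariant and lives in degrees $\ge0$, and that $\Ext^n_S(k,Y)$ lives in degrees $<0$ for every $n$. Then there are isomorphisms
\[\bigoplus_{g\in G}\Ext^n_S(X,Y)_0\simeq\Ext^n_R(X,Y)_0\quad(n\ge0),\]
given for $n=0$ by $(f_g)_g\mapsto\sum_gf_g\circ g$.
\end{theorem}

Consider the morphism of graded $S$-modules
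\[\mu:S\otimes_RX\to X^{\oplus G},\qquad s\otimes y\mapsto(s\,g(y))_{g\in G},\]
where $S$ acts on the left factor. The next lemma is the only place where \eqref{free} is used.

\begin{lemma}\label{galois}
The $S$-modules $\operatorname{Ker}\mu$, $\operatorname{Coker}\mu$ and $\Tor^R_i(S,X)$ for $i>0$ have finite length.
\end{lemma}

\begin{proof}
They are finitely generated, so it is enough to show that $x^m$ annihilates them, where $x$ is any of the variables and $m=\#G-1$. By \eqref{free}, for each $g\neq1$ there is $v_g\in V$ with $v_g-g(v_g)=x$. Expand
\[\prod_{g\ne1}(1\otimes v_g-g(v_g)\otimes1)=\sum_ja_j\otimes b_j\quad\text{in }S\otimes_kS.\]
For $h\in G$, applying the ring homomorphism $a\otimes b\mapsto a\,h(b)$ gives
\[\sum_ja_jh(b_j)=\begin{cases}x^m&(h=1),\\0&(h\ne1).\end{cases}\]
Hence $x^ms=\sum_ja_j\tr(b_js)$ for all $s\in S$, where $\tr=\sum_{h\in G}h:S\to R$. So multiplication by $x^m$ on $S$ factors through a free $R$-module, and it annihilates $\Tor^R_i(S,X)$ for $i>0$.

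Define $\nu:X^{\oplus G}\to S\otimes_RX$ by $\nu((y_g)_g)=\sum_{g,j}a_j\otimes g^{-1}(b_jy_g)$. Then
\begin{align*}
\nu\mu(s\otimes y)&=\sum_ja_j\otimes\tr(b_js)y=x^ms\otimes y,\\
\mu\nu((y_g)_g)&=\Big(\sum_{g,j}a_j\cdot hg^{-1}(b_j)\cdot hg^{-1}(y_g)\Big)_h=(x^my_h)_h.
\end{align*}
Thus $x^m$ annihilates the kernel and the cokernel of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
Let $F\to X$ be the minimal graded free resolution over $R$, and let $C\in\D$ be the cone of the composite
\[S\otimes_RF\to S\otimes_RX\xrightarrow{\mu}X^{\oplus G}.\]
The terms of $C$ live in degrees $\ge0$, and its cohomology modules have finite length by Lemma \ref{galois}. So these modules are filtered by copies of $k(-i)$ with $i\ge0$. For such $i$, the assumption on $Y$ says that $\Hom_{\D}(k(-i),Y[n])=0$ for all $n$.

It follows that $\Hom_{\D}(C,Y[n])=0$ for all $n$. Indeed, the truncation $\tau^{\ge-n}C$ is a finite extension of suspensions of these $k(-i)$, and $\Hom_{\D}(\tau^{<-n}C,Y[n])=0$. Therefore
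\[\Ext^n_S(X^{\oplus G},Y)_0\simeq H^n\Hom^{\Z}_S(S\otimes_RF,Y)=H^n\Hom^{\Z}_R(F,Y)=\Ext^n_R(X,Y)_0.\]
For $n=0$ this sends $f$ to $y\mapsto f\mu(1\otimes y)$, which is the stated map.
\end{proof}

\section{Koszul syzygies}

The minimal free resolution of $k$ over $S$ is the Koszul complex
\begin{equation}\label{K}
0\to K_d\xrightarrow{\delta}\cdots\xrightarrow{\delta}K_1\xrightarrow{\delta}K_0\to k\to0,\qquad K_j=S\otimes_k{\textstyle\bigwedge^j}V.
\end{equation}
Here $K_j$ is a sum of copies of $S(-j)$, and the complex is equivariant for the diagonal action of $G$. Put
\[Z^p=\Omega^p_Sk(p)=\delta(K_p)(p)\quad(1\le p\le d),\qquad Z=\bigoplus_{p=1}^dZ^p.\]
These modules are equivariant and generated in degree $0$. We first compute over $S$.

\begin{proposition}\label{koszul}
\begin{itemize}
\item[(a)] $\Ext^n_S(k,Z)$ lives in degrees $<0$ for every $n$.
\item[(b)] $\Ext^n_S(Z,Z)_0=0$ for $n>0$, and $\Hom^{\Z}_S(Z^p,Z^q)\simeq E_{p-q}$ as vector spaces.
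\end{itemize}
\end{proposition}

\begin{proof}
Put $\kappa_i=k(i)[-i]\in\D$ for $i\in\Z$. Truncating \eqref{K} gives triangles
\[\kappa_q\to Z^q\to P^q\to\kappa_q[1]\qquad(1\le q\le d),\]
where $P^q$ is the complex $K_{q-1}(q)\to\cdots\to K_0(q)$ in cohomological degrees $0,\dots,q-1$. The terms of $P^q$ are sums of modules $S(j)$ with $j>0$.

By \eqref{K}, $\Ext^*_S(k,S)$ lives in degree $-d$, and $\Ext^n_S(k,k)$ is $E_n$ placed in degree $-n$. The first fact shows that $\Hom_{\D}(\kappa_i,P^q[n])=0$ for all $i\le d$ and all $n$. With the second, we obtain for $i\le d$
\begin{equation}\label{formula}
\Hom_{\D}(\kappa_i,Z^q[n])\simeq\Hom_{\D}(\kappa_i,\kappa_q[n])=\Ext_S^{n+i-q}(k,k)_{q-i}=
\begin{cases}E_{i-q}&(n=0),\\0&(n\ne0).\end{cases}
\end{equation}
This is zero for $i\le0$, which proves (a).

Since $Z^q$ vanishes in negative degrees, $\Hom_{\D}(P^p,Z^q[n])=0$ for all $n$. Hence $\Hom_{\D}(Z^p,Z^q[n])\simeq\Hom_{\D}(\kappa_p,Z^q[n])$, and (b) is the case $i=p$ of \eqref{formula}.
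\end{proof}

Now we pass to $R$.

\begin{corollary}\label{overR}
\begin{itemize}
\item[(a)] $\Ext^n_R(Z,Z)_0=0$ for $n>0$, and $\End^{\Z}_R(Z)=\bigoplus_{g\in G}\End^{\Z}_S(Z)\,g$. In particular $\End^{\Z}_R(Z^p)=kG$.
\item[(b)] $\Ext^n_R(S,S)_i=0$ for $n>0$ and $i>-d$, and $\Hom_R(S,S)$ lives in degrees $\ge0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Proposition \ref{koszul}(a), Theorem \ref{change} applies to $X=Y=Z$. Now use Proposition \ref{koszul}(b).

(b) For $i>-d$, Theorem \ref{change} applies to $X=S$ and $Y=S(i)$. This gives the first assertion, and also $\Hom_R(S,S)_{-1}=0$. As multiplication by $x_1$ is injective on $\Hom_R(S,S)$, all lower components vanish too.
\end{proof}

\section{Proof of Main Results}

Put $L=e'S$, $M_j=e'K_j$, $N^p=e'Z^p$ and $N=e'Z$. Then $S=R\oplus L$ and $M_j\in\add S(-j)$ in $\modz(R)$. We have $e'k=0$, and $G$ acts trivially on $\bigwedge^dV$. So applying $e'$ to \eqref{K} gives an exact sequence of Cohen-Macaulay modules
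\begin{equation}\label{M}
0\to L(-d)=M_d\to M_{d-1}\to\cdots\to M_1\to M_0=L\to0,
\end{equation}
in which the image of $M_p\to M_{p-1}$ is $N^p(-p)$. In particular $N^d\simeq L$. Kernels of surjections between Cohen-Macaulay modules are Cohen-Macaulay, so $N\in\cmz(R)$.

\begin{lemma}\label{U}
We have $U\simeq N\oplus R$. Thus $U\simeq N$ in $\lcmz(R)$.
\end{lemma}

\begin{proof}
We have $Z^p=N^p\oplus eZ^p$ and $eZ^d\simeq R$. Let $p<d$. Then $eZ^p$ is indecomposable, because $\End^{\Z}_R(eZ^p)=e(kG)e=k$ by Corollary \ref{overR}(a). It is not Cohen-Macaulay, because dimension shifting along the exact sequence
\[0\to eZ^p(-p)\to eK_{p-1}\to\cdots\to eK_0\to k\to0\]
gives $\Ext^{d-p}_R(eZ^p(-p),R)\simeq\Ext^d_R(k,R)\ne0$. The Krull-Schmidt theorem in $\modz(R)$ now gives the assertion.
\end{proof}

The next lemma handles the non-positive extensions.

\begin{lemma}\label{negative}
Let $n>0$, and let $Y\in\cmz(R)$ live in degrees $>-n$. Then $\lhom_R(N[n],Y)=0$. Moreover $\lend_R(N)=\End^{\Z}_R(N)$.
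\end{lemma}

\begin{proof}
By \eqref{M}, $N^p$ embeds into $M_{p-1}(p)\in\add S(1)$ with Cohen-Macaulay cokernel. So $N^*$ is a quotient of a sum of copies of $S^*(-1)$. Since $S^*\subset\Hom_R(S,S)$, Corollary \ref{overR}(b) shows that $N^*$ lives in degrees $\ge1$. Dualizing the minimal free resolution of $N^*$, we get an exact sequence
\[0\to N\to I^0\to I^1\to\cdots\]
with Cohen-Macaulay images, where $I^j$ is free with generators in degrees $\le-j-1$.

Now $N[n]$ is represented by a quotient of $I^{n-1}$, and $\Hom^{\Z}_R(I^{n-1},Y)=0$. This proves the first assertion. An endomorphism of $N$ which factors through a graded projective module factors through $I^0$. It is then zero, since $N$ lives in degrees $\ge0$.
\end{proof}

It remains to treat generation.

\begin{lemma}\label{generation}
We have $\thick(T)=\thick(N)=\lcmz(R)$.
\end{lemma}

\begin{proof}
Note that $S(i)\simeq L(i)$ in $\lcmz(R)$. Let $\TT$ be a thick subcategory containing $d$ consecutive shifts of $S$. The $i$-th shift of \eqref{M} has end terms $L(i-d)$ and $L(i)$, and each other term lies in $\add S(j)$ for some $i-d<j<i$. By induction in both directions, $\TT$ contains all $S(i)$.

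Let $X\in\cmz(R)$. Since $R$ is a summand of $S$, the $R$-module $X$ is a summand of $S\otimes_RX$. By Hilbert's syzygy theorem, $S\otimes_RX$ has a finite resolution by finite sums of modules $S(i)$. Applying $\pi$, we get $X\in\TT$. Thus $\TT=\lcmz(R)$.

This applies to $\thick(T)$. It also applies to $\thick(N)$, because the exact sequences
\[0\to N^p\to M_{p-1}(p)\to\cdots\to M_1(p)\to L(p)\to0\qquad(1\le p\le d)\]
show inductively that $S(1),\dots,S(d)\in\thick(N)$.
\end{proof}

\subsection{Proof of Theorem \ref{tilting}}

By Lemma \ref{U} we may replace $U$ by $N$. Let $n>0$. Since $N$ is a summand of $Z$, Corollary \ref{overR}(a) gives
\[\lhom_R(N,N[n])=\Ext^n_R(N,N)_0=0.\]
Since $N$ lives in degrees $\ge0$, Lemma \ref{negative} gives $\lhom_R(N,N[-n])=0$. By Lemma \ref{generation}, $N$ is a tilting object.

The equivalence can be written down directly, as in \cite{Ha}. By Lemma \ref{negative}, $\Lambda=\lend_R(U)$ is the finite dimensional algebra $\End^{\Z}_R(N)$. So $\add N\subset\modz(R)$ is equivalent to the category $\proj\Lambda$ of finitely generated projective right $\Lambda$-modules. The triangle functor
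\[\Kb(\proj\Lambda)\simeq\Kb(\add N)\to\Db(\modz R)\xrightarrow{\pi}\lcmz(R)\]
sends $\Lambda$ to $N$ and is bijective on $\Hom(\Lambda,\Lambda[n])$ for all $n\in\Z$. Hence it is fully faithful by d\'evissage. Idempotents split in $\Kb(\proj\Lambda)$, so its essential image is a thick subcategory containing $N$, and this is $\lcmz(R)$. Composing with the dualities $\Hom_\Lambda(-,\Lambda)$ and $(-)^*$ gives the equivalence for left $\Lambda$-modules as well.
\qed

\subsection{Proof of Theorem \ref{silting}}

Generation was shown in Lemma \ref{generation}. The group $\lhom_R(T,T[n])$ is a sum of groups $\lhom_R(S,S(i)[n])$ with $|i|\le d-1$. For $n>0$ these vanish by Corollary \ref{overR}(b). For $n<2-d$ they equal $\lhom_R(L[-n],L(i))$. Here $L$ is a summand of $N$, and $L(i)$ lives in degrees $\ge1-i\ge2-d>n$ because $L_0=0$. So they vanish by Lemma \ref{negative}.
\qed

\section{The endomorphism algebra of $U$}

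\begin{proof}[Proof of Theorem \ref{end}]
The algebra $E$ acts $S$-linearly on $S\otimes_k\bigwedge V$ by contractions $\iota_a$. For $\xi\in E_1$ we have $\iota_\xi\delta=-\delta\iota_\xi$ and $\iota_\xi g=g\,\iota_{\xi^g}$. So each $a\in E_{p-q}$ induces a morphism $Z^p\to Z^q$ in $\modz(S)$, and we obtain an algebra homomorphism $E^{(d)}\to\End^{\Z}_S(Z)$.

On the components of degree zero, this morphism is the contraction $\iota_a:\bigwedge^pV\to\bigwedge^qV$ up to sign, which is non-zero when $a\ne0$. Hence the homomorphism is injective, and it is bijective by the dimension count in Proposition \ref{koszul}(b). By Corollary \ref{overR}(a), $g\otimes a\mapsto g\,\iota_a$ is then an isomorphism $G*E^{(d)}\simeq\End^{\Z}_R(Z)$. Therefore
\[\Lambda=\End^{\Z}_R(e'Z)\simeq e'(G*E^{(d)})e'.\]
This is a triangular matrix algebra whose diagonal blocks $e'kG$ are semisimple. So it has finite global dimension, and $\Kb(\proj\Lambda)\simeq\Db(\operatorname{mod}\Lambda)$.
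\end{proof}

\begin{thebibliography}{CHR}
\bibitem[Am]{Am} C. Amiot, \emph{Preprojective algebras, singularity categories and orthogonal decompositions}, Algebras, quivers and representations, 1--11, Abel Symp., 8, Springer, 2013.
\bibitem[Be]{Be} A. A. Beilinson, \emph{Coherent sheaves on $\mathbf{P}^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.
\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Mathematical Surveys and Monographs, 262, Amer. Math. Soc., 2021.
\bibitem[CHR]{CHR} S. U. Chase, D. K. Harrison, A. Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965), 15--33.
\bibitem[Ha]{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Series, 119, Cambridge University Press, 1988.
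\bibitem[He]{He} J. Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen-Macaulay-Moduln}, Math. Ann. 233 (1978), 21--34.
\bibitem[I]{I} O. Iyama, \emph{Tilting Cohen-Macaulay representations}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), Vol. II, 125--162; arXiv:1805.05318.
\bibitem[IT]{IT} O. Iyama, R. Takahashi, \emph{Tilting and cluster tilting for quotient singularities}, Math. Ann. 356 (2013), 1065--1105. Statements are numbered as in arXiv:1012.5954.
\bibitem[IY]{IY} O. Iyama, Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. 172 (2008), 117--168.
\bibitem[MU]{MU} I. Mori, K. Ueyama, \emph{Stable categories of graded maximal Cohen-Macaulay modules over noncommutative quotient singularities}, Adv. Math. 297 (2016), 54--92; arXiv:1507.06377.
\bibitem[O]{O} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Algebra, arithmetic, and geometry, Vol. II, 503--531, Progr. Math., 270, Birkh\"auser, 2009.
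\bibitem[T]{T} L.-P. Thibault, \emph{Tilting objects in singularity categories and levelled mutations}, arXiv:2004.02655.
\bibitem[U]{U} K. Ueda, \emph{On graded stable derived categories of isolated Gorenstein quotient singularities}, J. Algebra 352 (2012), 382--391; arXiv:1109.3053.
\bibitem[W]{W} K. Watanabe, \emph{Certain invariant subrings are Gorenstein. I}, Osaka J. Math. 11 (1974), 1--8.
\bibitem[Y]{Y} K. Yamaura, \emph{Realizing stable categories as derived categories}, Adv. Math. 248 (2013), 784--819; arXiv:1201.5487.
\end{thebibliography}
\end{document}
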